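\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{First-Order Wetting at Randomly Corrugated\\ and Heterogeneous Substrates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a first-order wetting transition survives weak random
corrugation or chemical heterogeneity, within the mean-field effective
interfacial Hamiltonian. The answer depends on the repulsive tail
$\ell^{-p}$ of the binding potential. For a two-dimensional substrate we
prove that the transition stays first-order, at a strictly lower
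temperature, if $p\le2$. If $p>2$ it becomes continuous, provided nearly
perfect patches of substrate can occur. Non-retarded van der Waals forces lie
exactly at the threshold and keep the jump in film thickness. Retarded and
short-ranged forces lose it, however weak the disorder.
\end{abstract}

\section{Introduction}

At a first-order wetting transition an adsorbed film jumps from a microscopic
to a macroscopic thickness \cite{Dietrich}. Since real substrates are neither
flat nor chemically uniform, it is important to know whether the jump survives
on them. Rasc\'on and Parry \cite{RP} minimised an effective interfacial
Hamiltonian for a sinusoidal wall and reported that it does: the corrugation
lowers the wetting temperature and leaves the transition first-order. Periodic
walls and chemical stripes have been studied in much detail \cite{Periodic}.
Work on random substrates has dealt with roughness-induced wetting, self-affine
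walls, the hysteresis of prewetting and contact potentials in higher dimensions
\cite{Random}. To our knowledge, it does not settle the fate of the jump on a
random two-dimensional wall.

Two known effects compete. Disorder changes the energy of a region of size $R$
by an amount of order $R$, which usually rounds first-order transitions in two
dimensions \cite{AW}. However, if the binding potential decays as $\ell^{-p}$,
the line tension at first-order wetting diverges for $p\le2$ \cite{Line}. For
non-retarded van der Waals forces, $p=2$, the divergence is only logarithmic.
The closest rigorous results concern other models. Lacoin \cite{Lacoin} found
the analogous threshold for one-dimensional pinning with stretched exponential
tails. Ding, Huang and Maia \cite{DHM} proved order in the two-dimensional
long-range random-field Ising model, including the marginal case where a domain
costs $R\log R$. Their argument uses spin-flip symmetry. In wetting, no symmetry
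relates the two phases, the transition temperature is unknown, and one phase
has infinite thickness. Here, we prove that the conclusion of \cite{RP} extends
to weakly random walls for $p\le2$, including the marginal case, and that it
fails for $p>2$.

\section{The Model}

Let $x\in\mathbb{R}^d$ be the position along the substrate. We take $d=2$ for a
wall modulated in both directions and $d=1$ for parallel grooves, the geometry
of \cite{RP}. At bulk coexistence, an interface of height $\ell(x)$ above a
region $A$ has energy
\begin{align}
H_A[\ell]&=\int_A d^dx\,\Big[\frac{\Sigma}{2}|\nabla\ell|^2+\W(\ell;x)\Big],
\label{H}\\
\W(\ell;x)&=W(\ell-\psi(x))+(t+\gamma(x))\,U(\ell-\psi(x)).\label{pot}
\end{align}
Here $\Sigma$ is the stiffness and $\psi$ the height of the wall. The function
$W+tU$ is the binding potential of a planar reference wall, and $t$ measures the
temperature from its wetting point. The reference is the least wettable material
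present, and $\gamma\ge0$ is the amount by which the local material lowers the
wetting temperature.

We choose units in which $\Sigma=1$, the planar film has thickness $2$ at its
transition, and the disorder has unit range. A hard core restricts the profiles
to $\ell\ge1$. The functions $W$ and $U$ are $C^2$ on $[1/2,\infty)$ and satisfy,
for some $p>0$,
\begin{equation}\label{hyp}
\begin{gathered}
W(2)=0,\qquad W''(2)>0,\qquad W(\ell)>0\ \ (\ell\ne2),\qquad U>0,\\
W,\ |W'|,\ U,\ |U'|\le C\ell^{-p}.
\end{gathered}
\end{equation}
We write $\bar U=\sup U$, and $C,c$ denote positive constants that may change
from line to line. An example is $W\propto\ell^{-p}(1-2/\ell)^2$ with
$U=\ell^{-p-1}$. The exponents $p=2$ and $p=3$ describe non-retarded and retarded
van der Waals forces. The short-ranged choice
$W\propto e^{-\ell}(1-e^{2-\ell})^2$, $U=e^{-2\ell}$ obeys (\ref{hyp}) for every $p$.

The substrate is divided into unit cells $Q_z$, $z\in\Z^d$. The patterns
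$(\psi,\gamma)$ in different cells are independent and identically distributed,
with
\[
|\psi|\le\eps,\qquad 0\le\gamma\le\eps,\qquad \eps\le1/2 .
\]
Their law is otherwise arbitrary, and a periodic wall is a special case. The
substrate is \emph{imperfect} unless $\gamma=0$ and $\psi$ equals one fixed
constant almost surely. It \emph{has clean patches} if, for every $\zeta>0$, there
is a positive probability that $|\psi|,\gamma\le\zeta$ throughout a cell. A flat
wall with randomly placed bumps or impurities has both properties.

A \emph{domain} $A$ is a finite union of cells, which we identify with a subset
of $\Z^d$. It has $|A|$ cells and perimeter $|\partial A|$. Let $G(A)$, or
$G_t(A)$, be the minimum of $H_A$ over $H^1$ profiles equal to $2$ outside $A$.
We fix a measurable choice of minimiser. For domains with no cell in common,
$G(A\cup B)\le G(A)+G(B)$. Hence, with $\Lambda_n=[0,n]^d$, the mean-field surface
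free energy exists:
\begin{equation}\label{f}
f(t)=\lim_{n\to\infty}n^{-d}\,\E G_t(\Lambda_n)=\inf_n n^{-d}\,\E G_t(\Lambda_n).
\end{equation}
It is concave and non-decreasing. Profiles far from the wall show that $f\le0$.
Moreover $f=0$ for $t\ge0$, and $f<0$ for sufficiently negative $t$. The wetting
temperature and the latent heat are
\[
t_W=\sup\{t:f(t)<0\}\le0,\qquad \rho=\lim_{t\uparrow t_W}\frac{|f(t)|}{t_W-t}.
\]
By concavity, $f(t)\le-\rho(t_W-t)$ for $t<t_W$. The transition is
\emph{first-order} if $\rho>0$ and \emph{continuous} if $\rho=0$. If $\ell$ is the
minimiser at temperature $t$, then for every $t'$
\begin{equation}\label{slope}
G_{t'}(\Lambda_n)\le G_t(\Lambda_n)+(t'-t)\int_{\Lambda_n}U(\ell-\psi).
\end{equation}
The slope of $f$ therefore measures the fraction of the wall covered by a thin
film. This fraction vanishes above $t_W$. When $\rho=0$ it also tends to zero as
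$t\uparrow t_W$, so that the mean thickness diverges.

\section{Results}

The order of the transition on a random wall is decided by the tail of the
binding potential. Let $m_z$ be the average of the minimiser over $Q_z$.

\begin{theorem}\label{T1}
Let $d=2$ and $p\le2$, and suppose that $W(\ell)\ge c\ell^{-p}$ for $\ell\ge3$.
There is $\eps_0>0$ such that every imperfect substrate with $\eps\le\eps_0$ has a
first-order wetting transition, with
\[
-2\eps<t_W<0,\qquad |\rho-U(2)|\le C\sqrt\eps .
\]
For $-2\eps\le t\le t_W$, all $n$ and every cell of $\Lambda_n$,
\begin{equation}\label{tail}
\Pb(m_z>h)\le C\exp\big(-c\,\eps^{-2}\log^2h\big),\qquad h\ge4 .
\end{equation}
The constants depend only on $W$ and $U$.
\end{theorem}

\begin{theorem}\label{T2}
Let $d=2$ and $p>2$, or $d=1$ and $p>2/3$. On every imperfect substrate with
clean patches, the wetting transition is continuous.
\end{theorem}

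Thus, for power-law tails on a weakly disordered two-dimensional wall with clean
patches, wetting is first-order \emph{if and only if} $p\le2$. Geometry matters
as well: van der Waals wetting stays first-order on small random bumps, but
becomes continuous on random grooves.

Both proofs use the fact that a first-order transition must be shifted.

\begin{lemma}\label{shift}
If the substrate is imperfect and $\rho>0$, then $t_W<0$.
\end{lemma}

\begin{proof}
Suppose $t_W=0$. Let $H^0$ be the Hamiltonian at $t=0$, whose integrand is
non-negative, and let $\ell$ be the minimiser in $\Lambda_n$ at $t=-\delta$. Since
$H^0[\ell]=G_{-\delta}+\delta\int U$ and $f(-\delta)\le-\rho\delta$,
\[
\liminf_n n^{-d}\,\E\!\int U(\ell-\psi)\ge\rho,\qquad
\limsup_n n^{-d}\,\E H^0[\ell]\le\delta\bar U .
\]
Divide $\Lambda_n$ into blocks of side $R$. Say that a profile \emph{loads} a block
$B$ if $\int_BU\ge\rho R^d/2$. The expected fraction of blocks loaded by $\ell$ is at
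least $\rho/(2\bar U)-o(1)$.

Let $k_B$ be the infimum of $H^0_B$ over profiles that load $B$. If $k_B=0$, a
minimising sequence has vanishing gradients and bounded averages. A subsequence
then converges to a constant $h$ with $W(h-\psi)+\gamma U(h-\psi)=0$, so $\psi$ is
constant and $\gamma=0$ on $B$. By independence and imperfection, the probability
of this event tends to zero as $R\to\infty$. We can thus choose $R$ and $k>0$ with
$\Pb(k_B<k)\le\rho/(4\bar U)$. It follows that
$\delta\bar U\ge k\rho/(4\bar UR^d)$, which is false for small $\delta$.
\end{proof}

\subsection{Periodic Walls}

For comparison, we first confirm the behaviour reported in \cite{RP}. Without
randomness the decay exponent plays no role.

\begin{proposition}
If the substrate is periodic and imperfect, and $U/W\to0$ as $\ell\to\infty$, then
$\rho>0$ and $t_W<0$.
\end{proposition}

\begin{proof}
We use a standard rearrangement. Extend the minimiser in $\Lambda_n$ periodically
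and sort its $n^d$ integer translates pointwise. This conserves their total
energy, and each sorted profile has period $1$. Hence $f$ is the infimum of the
cell energy over profiles of period $1$.

Choose $h$ so that $\W>0$ for $\ell>h$ and $t_W-1\le t\le t_W$. If such a profile has
negative energy and average $m>h$, the Poincar\'e inequality gives
\[
\int|\nabla\ell|^2<C\,|\{\ell\le h\}|\le C(m-h)^{-2}\int|\nabla\ell|^2 .
\]
So $m$ is bounded and $\int U\ge c$. Using this profile at $t'<t<t_W$ gives
$f(t')\le-c(t-t')$. Letting $t\uparrow t_W$ shows $\rho\ge c$, and Lemma \ref{shift}
applies.
\end{proof}

\subsection{Random Walls}

\subsubsection{Slowly decaying binding potentials.}

We prove Theorem \ref{T1} by a Peierls argument for droplets of thick film. As in
\cite{DZ}, we compare ground state energies after changing the disorder inside a
droplet, and control the change over many scales \cite{FFS}. Having no symmetry,
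we average over that disorder instead of reversing it. The comparison then needs
the thin film to be stable. We establish this self-consistently, in the spirit of
Pirogov--Sinai theory \cite{Z}.

Throughout, $d=2$, $-2\eps\le t\le0$, $\eps$ is small, and $\ell$ is the minimiser in
$\Lambda=\Lambda_n$, extended by $2$. By (\ref{hyp}),
\begin{equation}\label{pert}
|\W(\ell;x)-W(\ell)|\le C\eps\,\ell^{-p}.
\end{equation}

\paragraph{Cell estimates.}
Define
\[
e(A)=\int_A\big[\tfrac12|\nabla\ell|^2+W(\ell)\big],\qquad e_z=e(Q_z),\qquad
N_z=\int_{Q_z}\big[|\nabla\ell|^2+(\ell-2)^2\big].
\]
A cell is \emph{high} if $m_z>4$ and \emph{low} otherwise. Two cells \emph{touch}
if they share at least a vertex, and connectedness refers to this relation. The
Poincar\'e inequality gives $\int_{Q_z}(\ell-m_z)^2\le Ce_z$. It also bounds
$(m_z-m_{z'})^2$ by $C(e_z+e_{z'})$ for nearest neighbours, and by $C$ times the
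energy $e$ of a common $2\times2$ block for touching cells. Furthermore,
\begin{equation}\label{cells}
N_z\le Ce_z\quad\text{(low cells)},\qquad
m_z^{-2}\le\int_{Q_z}\ell^{-p}\le Ce_z\quad\text{(high cells)}.
\end{equation}
In a low cell, $(\ell-2)^2$ is at most $CW(\ell)$ where $\ell\le5$ and at most
$9(\ell-m_z)^2$ elsewhere. In a high cell, $\ell^{-p}$ is at most $CW(\ell)$ where
$\ell\ge3$ and at most $(\ell-m_z)^2$ elsewhere. The bound on $m_z^{-2}$ follows from
Jensen's inequality and $p\le2$.

Finally, $W(\ell)\le C(\ell-2)^2$. So, for $0\le\chi\le1$ with $|\nabla\chi|\le1$,
\begin{equation}\label{cut}
H_{Q_z}[2+\chi(\ell-2)]\le H_{Q_z}[\ell]+C(N_z+\eps).
\end{equation}

\paragraph{Droplets.}
Given a domain $A$ and a function $u\ge1$ on $\Z^2$ equal to $1$ outside $A$, put
\[
\D(A,u)=\sum_{\langle zz'\rangle}(u_z-u_{z'})^2+\sum_{z\in A}u_z^{-2},
\]
where the first sum runs over nearest-neighbour bonds. Since
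$(u-1)^2+u^{-2}\ge1/4$, the boundary bonds give
\begin{equation}\label{per}
|\partial A|\le16\,\D(A,u).
\end{equation}

\begin{lemma}\label{drop}
Every high cell $Q_0$ lies in a connected domain $A\subset\Lambda$ that carries a
function $u$ as above, with $u_0=m_0/4$ and
\[
\max\{2,\D(A,u)\}\le C_1e(A),\qquad G(\Lambda\setminus A)\le G(\Lambda)-\tfrac12e(A).
\]
\end{lemma}

\begin{proof}
The \emph{collar} $\hat A$ of $A$ consists of the cells of $\Lambda\setminus A$
touching $A$. Fix $\eta\in(0,1)$, and let $A_0$ be the cluster of high cells
containing $Q_0$. If $e(\hat A_j)\le\eta e(A_j)$, stop. Otherwise form $A_{j+1}$ by
adding to $A_j$ its collar and all high clusters touching that collar. Each collar
consists of low cells, and $e(A_{j+1})\ge(1+\eta)e(A_j)$. The process stops at some
$A=A_k$ because $\Lambda$ is finite.

Call a high cell a \emph{rim} cell if it touches a low one. Either its average is
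at most $8$, or it exceeds that of the low cell by $4$. In both cases the energy
of the cells touching it, itself included, is at least $c$. Hence $A_i$ has at most
\[
Ce(A_i\cup\hat A_i)\le C(1+\eta)^{1+i-k}e(A)
\]
rim cells. By induction on $j$, every cell of $\hat A_j$ is within $j-i+1$ steps of
a rim cell of $A_i$ for some $i\le j$. The number of low cells in $A\cup\hat A$ is
therefore at most
\begin{equation}\label{low}
C\sum_{i\le k}(2(k-i)+3)^2(1+\eta)^{1+i-k}e(A)\le C_\eta e(A).
\end{equation}

Take $\chi=\min\{1,\dist(x,A)\}$. The profile $2+\chi(\ell-2)$ is admissible in
$\Lambda\setminus A$ and differs there from $\ell$ only in the collar. By
(\ref{cells}), (\ref{cut}) and (\ref{low}), its additional cost is at most
$(C\eta+C_\eta\eps)e(A)$. By (\ref{pert}), (\ref{cells}) and (\ref{low}),
$H_A[\ell]\ge(1-C_\eta\eps)e(A)$. Fixing $\eta$ small, and then taking $\eps$ small,
proves the bound on $G(\Lambda\setminus A)$.

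Set $u_z=\max\{m_z/4,1\}$ on $A$. The cell estimates and (\ref{low}) give
$\D(A,u)\le Ce(A)$. By (\ref{per}) this implies $e(A)\ge c$, so a large $C_1$ works.
\end{proof}

\paragraph{Droplets in white noise.}
For $E\ge2$, let $\A(E)$ consist of the empty set and all connected $A\ni0$ that
admit a function $u$ with $\D(A,u)\le E$. By (\ref{per}), these sets have diameter at
most $16E$. Let $\xi_z$ be independent standard Gaussian variables, and put
$\xi(A)=\sum_{z\in A}\xi_z$. The next lemma decides the marginal case.

\begin{lemma}\label{key}
For all $E\ge2$,
\[
\max_{A\in\A(E)}|A|\le\frac{CE^2}{\log^2E},\qquad
\E\max_{A\in\A(E)}\xi(A)\le CE .
\]
\end{lemma}

\begin{proof}
We use the fact that the effective resistance between any two sites of an
$r\times r$ square of $\Z^2$ is at most $C\log r$ \cite{LP}. It has two consequences.
First, $(u_z-u_{z'})^2$ is at most $C\log r$ times the Dirichlet sum of $u$ in the
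square. Second, by averaging unit flows, the difference of two probability
measures on the square is the divergence of a flow $g$ in the square with
$\sum g^2\le C\log r$.

\emph{(a) Slicing the height.} Fix $A$ and $u$. On a bond with $u_z\le u_{z'}$,
\[
\log u_{z'}-\log u_z\le(u_z-u_{z'})^2+u_z^{-2}.
\]
If $z\notin A$, the left side vanishes except on boundary bonds. With (\ref{per}),
this gives $\|\nabla\log u\|_1\le CE$. For $j\ge0$ let
\[
r_j=2^{2^j},\qquad
\phi_j=\min\Big\{1,\Big(\frac{8\log u}{\log r_j}-1\Big)_+\Big\}.
\]
The function $\phi_j$ rises from $0$ to $1$ as $u$ crosses $[r_j^{1/8},r_j^{1/4}]$.
These intervals do not overlap, so
\begin{equation}\label{TV}
\sum_j\log r_j\,\|\nabla\phi_j\|_1\le CE .
\end{equation}
Let $L_j$ be the set of sites in or adjacent to $A$ at which $u<r_j^{1/4}$. Then
\begin{equation}\label{L}
0\le1_A-\phi_j\le1_{A\cap L_j},\qquad |A\cap L_j|\le r_j^{1/2}E,
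\end{equation}
and every bond with $\nabla\phi_j\ne0$ has an endpoint in $L_j$. The lattice
isoperimetric inequality $\|\phi_j\|_2\le C\|\nabla\phi_j\|_1$ now gives
\[
|A|\le r_j^{1/2}E+C(E/\log r_j)^2 .
\]
Choosing $j$ with $\sqrt E<r_j\le E$ proves the first claim.

\emph{(b) Covering $L_j$.} Put $R_j=r_j^{18}$. For every power of two $R\ge R_j$,
we claim that $L_j$ meets at most $C(1+ER^{-1/3})$ dyadic squares of side $R$.

This is clear if $A$ has diameter at most $4R$. Otherwise take $z\in L_j$. As $A$ is
connected, it has at least $R$ sites within $R$ steps of $z$. If $u\le R^{1/4}$ at all
of them, they contribute at least $R^{1/2}$ to $\D$. If not, $u$ varies by at least
$R^{1/4}/2$ in this neighbourhood, whose bonds then contribute at least
$cR^{1/2}/\log R$. Either way the contribution is at least $cR^{1/3}$. Choose one
site $z$ in each square that meets $L_j$. The neighbourhoods have bounded overlap,
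and the claim follows.

Consequently there is a deterministic family $\mathcal S_j$ of subsets of $\Z^2$
such that every possible $L_j$ is contained in one of them, and
\begin{equation}\label{cover}
\log|\mathcal S_j|\le CER_j^{-1/3},\qquad |S|\le CER_j^{5/3}\quad(S\in\mathcal S_j).
\end{equation}
If $R_j>E$, the single set $[-17E,17E]^2$ suffices. If $R_j\le E$, take the possible
unions of the $R_j$-squares meeting $L_j$. To count them, start from four dyadic
squares of side comparable to $E$ around the origin and subdivide. Each occupied
square has at most $16$ patterns of occupied quarters. The logarithm of the count
is thus at most $C\sum_{R>R_j}ER^{-1/3}$, summed over powers of two.

\emph{(c) Slicing the noise.} We write each slice as a divergence, a device
familiar from optimal matching. Let $\mu_j$ be the uniform probability on
$\{0,\dots,r_j/2-1\}^2$, so that $\mu_0=\delta_0$. Then $\xi=\sum_j\xi^j$ almost
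surely, where $\xi^j=(\mu_j-\mu_{j+1})*\xi$. Choose a flow $g_j$ from $\mu_j$ to
$\mu_{j+1}$ as above, and put $J^j=g_j*\xi$. Then $\xi^j=\operatorname{div}J^j$. The
Gaussian variables $r_j\xi^j_z$ and $J^j_b$, for sites $z$ and bonds $b$, have
variance at most $C\log r_j$. Define
\[
Y^j_z=\big(r_j|\xi^j_z|-\lambda\log r_j\big)_+
+\sum_{b\ni z}\big(|J^j_b|-\lambda\log r_j\big)_+ .
\]
For a sufficiently large constant $\lambda$, the Gaussian moment generating
function gives $\E\exp Y^j_z\le1+r_j^{-32}$ for all $j$.

Write $1_A=(1_A-\phi_j)+\phi_j$ and sum the second term by parts. By (\ref{L}),
\begin{equation}\label{parts}
\sum_{z\in A}\xi^j_z\le\lambda\log r_j\,\big(r_j^{-1/2}E+\|\nabla\phi_j\|_1\big)
+\max_{S\in\mathcal S_j}\sum_{z\in S}Y^j_z .
\end{equation}
By (\ref{TV}), the first term sums over $j$ to at most $CE$.

For the second term, split $\Z^2$ into $r_j^4$ sublattices of spacing $r_{j+1}$. The
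variables $Y^j_z$ are independent on each, so H\"older's inequality gives
\[
\E\exp\Big(r_j^{-4}\sum_{z\in S}Y^j_z\Big)\le(1+r_j^{-32})^{|S|/r_j^4}.
\]
Summing over $S$ and using Jensen's inequality and (\ref{cover}), we find
\[
\E\max_{S\in\mathcal S_j}\sum_{z\in S}Y^j_z
\le r_j^4\log|\mathcal S_j|+r_j^{-32}\max_S|S|\le CEr_j^{-2}.
\]
This is summable in $j$, which proves the second claim.
\end{proof}

\paragraph{The Peierls estimate.}
Put $\kappa=1/(64C_1)$. We call a temperature $t$ \emph{stable} if
\begin{equation}\label{stable}
\E G_t(A)\le\kappa|\partial A|\qquad\text{for every domain }A .
\end{equation}

\begin{lemma}\label{peierls}
At every stable temperature, (\ref{tail}) holds and
\begin{equation}\label{N}
\E\sum_zN_z\le C\eps n^2 .
\end{equation}
\end{lemma}

\begin{proof}
For a fixed domain $A\subset\Lambda$, let $\E_A$ average over the substrate in $A$
only, and put
\[
X_A=G(\Lambda)-\E_AG(\Lambda).
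\]
Subadditivity gives $\E_AG(\Lambda)\le G(\Lambda\setminus A)+\E G(A)$. So, for every
$A$ and every realisation of the substrate,
\[
X_A\ge G(\Lambda)-G(\Lambda\setminus A)-\kappa|\partial A| .
\]
For the droplet of Lemma \ref{drop}, this and (\ref{per}) imply
\begin{equation}\label{X}
X_A\ge e(A)/4 .
\end{equation}

By (\ref{pert}), changing one cell changes $G(\Lambda)$ by at most $C\eps$.
Conditionally on the cells outside $A\cup A'$, the difference
$(\E_A-\E_{A\cup A'})G(\Lambda)$ is a centred function of the cells in $A'\setminus A$.
Apply the bounded differences inequality \cite{McD} to it, and to the same
expression with $A$ and $A'$ exchanged. With $\sigma=C\eps$, we obtain
\[
\Pb(|X_A-X_{A'}|>y)\le2\exp\Big(-\frac{y^2}{\sigma^2|A\triangle A'|}\Big).
\]
Talagrand's chaining bound and majorising measure theorem \cite{Tal} state that
any process with such increments and $X_\emptyset=0$ satisfies
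\[
\Pb\Big(\max_AX_A>C\sigma\big[\E\max_A\xi(A)+y\max_A|A|^{1/2}\big]\Big)\le2e^{-y^2}.
\]
Here $y>0$, the maxima run over any finite family containing $\emptyset$, and $C$ is
universal. Put the origin at the cell of interest and use the members of $\A(E)$
contained in $\Lambda$. Lemma \ref{key} gives, for small $\eps$,
\begin{equation}\label{prob}
\Pb\Big(\max_AX_A>\frac{E}{8C_1}\Big)\le2\exp\big(-c\,\eps^{-2}\log^2E\big).
\end{equation}

If $Q_0$ is high, let $E\ge2$ be the power of two with $E/2<C_1e(A)\le E$. Its
droplet belongs to $\A(E)$, and by (\ref{X}) the event in (\ref{prob}) occurs. A
straight path leaves $A$ within $16E$ steps, so the Cauchy--Schwarz inequality gives
$u_0\le1+4E$. Hence $m_0\le CE$ and $N_0\le CE^2$. Summing (\ref{prob}) over $E$ proves
(\ref{tail}). It also shows that each cell contributes at most $Ce^{-c/\eps^2}$ to
(\ref{N}) on the event that it is high.

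The low cells contribute at most $Ce(\Lambda)$, by (\ref{cells}). Comparison with the
constant profile gives $e(\Lambda)\le G(\Lambda)+C\eps n^2\le C\eps n^2$.
\end{proof}

\paragraph{Continuation in temperature.}
It remains to show that stability persists up to $t_W$. At $t=-2\eps$ we have
$\W(2;x)\le C\eps^2-c\eps<0$. This temperature is therefore stable, and
$t_W>-2\eps$.

Let $t$ be stable and fix a domain $A$. For each integer translate $A'\subset\Lambda_n$
of $A$, apply (\ref{cut}) with $\chi=\min\{1,\dist(x,\mathbb R^2\setminus A')\}$. This
gives
\[
G(A')\le H_{A'}[\ell]+C{\sum_z}'(N_z+\eps),
\]
where the sum covers the at most $C|\partial A|$ cells of $A'$ touching its complement.
Now add these inequalities over the $n^2-O(n)$ translates. Each cell belongs to at
most $|A|$ translates, and to exactly $|A|$ except for $O(n)$ cells near
$\partial\Lambda_n$. Since $H_{Q_z}[\ell]\ge-C\eps$, the first terms add up to at most
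$|A|G(\Lambda_n)+O(n)$. Each cell occurs in at most $C|\partial A|$ of the primed sums.
Taking expectations, using (\ref{N}) and letting $n\to\infty$, we obtain
\begin{equation}\label{improve}
\E G_t(A)\le f(t)|A|+C\eps|\partial A| .
\end{equation}
The constant does not depend on $A$ or $t$, and we take $\eps$ so small that
$C\eps\le\kappa$.

Raising $t$ by $\delta$ raises $G_t(A)$ by at most $\delta\bar U|A|$. Hence
(\ref{improve}) shows that stability extends to $t+|f(t)|/\bar U$. Since $\E G_t(A)$ is
continuous and increasing in $t$, the stable temperatures in $[-2\eps,0]$ form a closed
interval. At its upper end $f$ must vanish, for otherwise the interval could be
extended. Thus every $t\in[-2\eps,t_W]$ is stable, and Lemma \ref{peierls} proves
(\ref{tail}).

Finally, (\ref{N}) implies
\[
\Big|n^{-2}\,\E\!\int U(\ell-\psi)-U(2)\Big|\le C\sqrt\eps
\]
throughout this interval. Applying (\ref{slope}) between $t$ and $t_W$, in both
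directions, gives $|\rho-U(2)|\le C\sqrt\eps$. In particular $\rho>0$, and Lemma
\ref{shift} gives $t_W<0$. This proves Theorem \ref{T1}.\hfill$\Box$

\subsubsection{Rapidly decaying binding potentials.}

We now prove Theorem \ref{T2}. The strategy follows Aizenman and Wehr \cite{AW} and
the rare-region argument of Giacomin and Toninelli \cite{GT}. Two points need care:
the height is unbounded, and corrugation does not act as a local shift of
temperature. We handle the second by inserting clean patches.

Put $\alpha=2p/(2+p)$. The hypothesis of the theorem says that $\alpha>d/2$. We keep
$t$ in a bounded interval around $t_W$, so that $|\W|\le C\ell^{-p}$. Constants may now
depend on the law of the substrate.

\paragraph{Influence of the boundary.}
The profile $\bar\ell(y)=2(1+y)^{2/(2+p)}$ satisfies
\[
\bar\ell'^{\,2}+\bar\ell^{-p}\le C(1+y)^{-\alpha}.
\]
Let $F(\Lambda_n)\le0$ be the infimum of $H_{\Lambda_n}$ with no boundary condition,
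and let $y=\dist(x,\partial\Lambda_n)$. Replacing any profile $\ell$ by
$\max\{2-y,\min\{\ell,\bar\ell(y)\}\}$ imposes the boundary value $2$. The cost is at
most $Cn^{d-1}+C\int(1+y)^{-\alpha}\le Cn^{d/2}$. Hence
\[
G(\Lambda_n)\le F(\Lambda_n)+Cn^{d/2}\le Cn^{d/2}.
\]
Dividing a large box into copies of $\Lambda_n$ shows that $\E F(\Lambda_n)\le n^df$.
Together with (\ref{f}), this yields
\begin{equation}\label{bdry}
n^df\le\E G(\Lambda_n)\le n^df+Cn^{d/2},\qquad
\E|F(\Lambda_n)|\le Cn^{d/2}\ \text{ at }t=t_W .
\end{equation}

\paragraph{Favourable regions are absent at $t_W$.}
Set $t=t_W$ and tile the substrate with boxes of side $3n$. In each box we have two
trial profiles, both equal to $\bar\ell(n)$ on its boundary. The first is constant
and costs at most $Cn^{d-\alpha}$. The second is the minimiser in the central box of
side $n$, continued by $\bar\ell(\min\{y,n\})$ at distance $y$ from that box. Its cost
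is at most the central value of $G$ plus $K_0n^{d/2}$, for a constant $K_0$.

Choose the cheaper profile in each box. Since $f(t_W)=0$, the mean cost per box cannot
be negative. Therefore
\[
Z_n=\big(-n^{-d/2}G_{t_W}(\Lambda_n)-K_0\big)_+
\]
satisfies $\E Z_n\le Cn^{d/2-\alpha}\to0$. The bounded differences inequality and
$\E G_{t_W}\ge0$ give Gaussian tails for $Z_n$, uniformly in $n$. It follows that
\begin{equation}\label{Z}
\E Z_n^2\to0 .
\end{equation}

\paragraph{A latent heat would create them.}
Suppose that $\rho>0$. Let $\ell$ be the minimiser in $\Lambda_n$ at
$t=t_W-K_1n^{-d/2}$, and from now on evaluate $H$ at $t_W$. By (\ref{slope}) and
(\ref{bdry}), a sufficiently large fixed $K_1$ gives
\begin{equation}\label{trial}
\E\int U(\ell-\psi)\ge\rho n^d/2,\qquad H_{\Lambda_n}[\ell]\le C_2n^{d/2}.
\end{equation}
For $s\ge2$, put $v=(\ell-s)_+$. Comparing $\ell$ with the constant profile and with
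$\min\{\ell,s\}$ shows that
\begin{equation}\label{grad}
\int|\nabla\ell|^2\le Cn^d,\qquad\int|\nabla v|^2\le Cs^{-p}n^d .
\end{equation}

By Lemma \ref{shift}, $t_W<0$. So there are $\zeta,c_1>0$ such that $\W(2;x)\le-c_1$
wherever $|\psi|,\gamma\le\zeta$. Divide $\Lambda_n$ into blocks of side $R$. A block is
\emph{clean} if $|\psi|,\gamma\le\zeta$ throughout it, an event of probability $q>0$. A
block is \emph{thin} if $\ell\le s$ on at least a fraction $\theta$ of it. We take
$\theta$ small, $\theta R$ an integer and $n$ a multiple of $R$. A block that is not
thin has $\int\ell^{-p}\le(\theta+s^{-p})R^d$. By (\ref{trial}), the expected fraction
of thin blocks is therefore at least $\rho/(4\bar U)$ when $\theta$ and $s^{-p}$ are
small.

Suppose that the substrate in a block $B$ is replaced by any clean one. We adjust the
profile within $B$ and bound the change of energy by a quantity $\Delta_B$. If $B$ is
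not thin, we keep $\ell$ and take $\Delta_B=C(\theta+s^{-p})R^d$.

If $B$ is thin, we use $2+\chi(\ell-2)$ with
$\chi=(1-\dist(x,\partial B)/(\theta R))_+$. This equals $2$ on the concentric block
$B'$ of side $(1-2\theta)R$. There the new energy is at most $-c_1|B'|$, and the old one
was at least $F(B')$. In $B\setminus B'$ the potential terms are $O(\theta R^d)$, and the
new squared gradient is at most
\[
(1+\theta)|\nabla\ell|^2+2\theta^{-3}R^{-2}(s+v)^2 .
\]
As $v$ vanishes on a fraction $\theta$ of $B$, the Poincar\'e inequality gives
$\int_Bv^2\le C\theta^{-1}R^2\int_B|\nabla v|^2$. We may thus take
\[
\Delta_B=-c_1R^d+|F(B')|+C\Big(\theta R^d+\theta^{-3}s^2R^{d-2}
+\int_B\big[\theta|\nabla\ell|^2+\theta^{-4}|\nabla v|^2\big]\Big).
\]
Summing over blocks and using (\ref{bdry}) and (\ref{grad}),
\[
n^{-d}\,\E\sum_B\Delta_B\le-\frac{c_1\rho}{4\bar U}
+C\big(\theta+\theta^{-4}s^{-p}+\theta^{-3}s^2R^{-2}+R^{-d/2}\big).
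\]
Choose $\theta$ small, then $s$ large, then $R$ large. The right side is then at most
$-c_2<0$, uniformly in $n$.

Now mark each block independently with probability $\nu=K_2n^{-d/2}$. In the marked
blocks, redraw the substrate from its law conditioned to be clean. Write $\E'$ for the
average over the new substrate. The adjusted profiles agree with $\ell$ on the block
boundaries, so (\ref{trial}) gives
\[
\E'G_{t_W}(\Lambda_n)\le(C_2-c_2K_2)\,n^{d/2}.
\]
For a sufficiently large fixed $K_2$, this implies $\E'Z_n\ge1$ for all large $n$.

The new law has density $D=\prod_B(1-\nu+\nu q^{-1}1_{\{B\text{ clean}\}})$ with
respect to the old one, and
\[
\E D^2=\big(1+\nu^2(q^{-1}-1)\big)^{(n/R)^d}\le e^{K_2^2/q}.
\]
The Cauchy--Schwarz inequality now gives $1\le e^{K_2^2/q}\,\E Z_n^2$, contradicting
(\ref{Z}). Hence $\rho=0$, which proves Theorem \ref{T2}.\hfill$\Box$

\medskip

We close with the limits of these results. Like those of \cite{RP}, they are
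mean-field results and omit thermal capillary waves. Theorem \ref{T1} requires weak
disorder, and we have not determined whether van der Waals wetting remains first-order
when the disorder is strong. Theorem \ref{T2} excludes a latent heat but gives no
critical exponent. Finally, real dispersion forces cross over from $p=2$ to $p=3$ at
the retardation length, so Theorem \ref{T2} governs their ultimate behaviour. We
expect, but have not proved, that on a weakly disordered wall the rounding then
involves only droplets thicker than that length.

\end{document}
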